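\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label={\upshape(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\Cp}{\mathcal{C}^\infty_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\dil}{dil}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\imag}{Im}

\title[Universal approximation of invariant path functionals]{Universal approximation of smooth reparametrization invariant functionals on rough path space}
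\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Key words:} Signature, rough paths, weighted universal approximation, Jackson and Bernstein theorems, reparametrization invariance, parametrix, non-anticipative functional}
\thanks{\textit{MSC2020 Subject Classification:} 41A25, 41A65, 46G20, 60L10, 60L20}

\begin{document}

\begin{abstract}
We determine which path space functionals can be approximated, together with all their derivatives, by linear functions of the signature. For every $p\geq1$, a smooth Banach space-valued functional whose derivatives are bounded on $p$-variation balls is such a limit, uniformly on these balls, if and only if it is invariant under reparametrization. No time extension, compactness, weak continuity, or approximation property is assumed. The error at truncation level $n$ decays faster than any power of $n$, and conversely this rate forces smoothness. We also prove a weighted version on the whole path space, with a weight exponent that is optimal for integer $p$. The proofs rest on a parametrix on the group of paths, built from a unitary transport of polygonal approximations.
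\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The iterated integrals of a path, collected in its signature by K.-T.~Chen \cite{chen} and placed at the centre of rough path theory by T.~Lyons \cite{lcl}, serve as monomials on path space. Their finite linear combinations, which we call \emph{signature polynomials}, are a standard model class for sequential data. The first questions about such a class are those answered on the real line by Weierstrass, Jackson, and Bernstein: Which functionals are limits of signature polynomials, do the derivatives converge as well, and how fast is the convergence?

For the values of a functional, density follows from the Stone--Weierstrass theorem. This applies on compact sets \cite{lln}, on bounded sets under weak-$*$ continuity \cite{ckm}, and on weighted spaces \cite{cst}; see \cite{cfl} for density in $L^p$. Points are separated either by adding time as a coordinate or by passing to tree-like equivalence classes \cite{hl,bgly}. Much less is known for derivatives. C.~Cuchiero, X.~Guo, and F.~Primavera \cite{cgp} approximate vertical derivatives along a given extended path. P.~Schmocker and J.~Teichmann \cite{st}, whose paper is our starting point, extend Nachbin's theorem \cite{nachbin} to weighted infinite-dimensional manifolds and apply it to the directional derivatives of functionals of time-extended rough paths. These results are qualitative. Rates in the truncation level are available for functionals of a prescribed form, namely integrals of smooth one-forms along diffusions \cite{horvath} and convergent signature series \cite{abpr}.

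Our aim is to answer the three questions for the signature itself. Every signature polynomial is invariant under reparametrization, and we show that for smooth functionals this is the only obstruction. More precisely, let $p\geq1$, let $\Vert x\Vert$ be the homogeneous $p$-variation norm of the rough path lift of $x$, and let $\Sig_n$ consist of the signature polynomials of degree at most $n$. Then Theorem~\ref{thm:main} asserts that a functional $f$ is reparametrization invariant and smooth, with derivatives bounded on balls, if and only if
\[
\inf_{Q\in\Sig_n}\ \sup_{\Vert x\Vert\leq R}\vert f(x)-Q(x)\vert=O(n^{-q})\qquad\text{for all }R,q>0.
\]
In this case, one sequence of signature polynomials approximates all derivatives on all balls at the same rate. The output space is an arbitrary Banach space. Theorem~\ref{thm:weighted} gives the corresponding approximation on the whole path space with weight $\exp(\beta\Vert\cdot\Vert^p)$. Weak continuity and tree-like invariance, which are hypotheses in the Stone--Weierstrass approach, become conclusions.

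Theorems of Nachbin type do not apply here, since the signature separates neither points nor tangent vectors. The natural analogue is the theorem of G.~Schwarz \cite{schwarz} on smooth invariants of compact groups, but one cannot average over reparametrizations. Moreover, on the ball of an infinite-dimensional Hilbert space, smooth functions with bounded derivatives need not be uniform limits of polynomials \cite{ns}. Invariance therefore has to be used in an essential way. The main difficulty is that sampling a path at fixed times destroys invariance, whereas sampling it at hitting times destroys smoothness.

We overcome this by assigning to a path a probability distribution on nearby polygons which is both smooth and invariant. It can be viewed as a smooth substitute for the Federer--Fleming deformation onto a randomly shifted grid \cite{ff}. The probabilities are the squared coordinates of a unit vector that is transported along the path. The transport combines the construction of projections from scaling elements by B.~Blackadar and J.~Cuntz \cite{bc} with the adiabatic connection of T.~Kato \cite{kato}; for other uses of unitary developments of paths, see \cite{cl}. We then iterate Duhamel's formula, as in Levi's parametrix method, to reach any order of accuracy. The weighted theorem uses in addition an analytic continuation argument adapted from \cite{cst,st}.

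Let us also delimit the scope. Our paths take values in $\R^d$, the functionals are infinitely differentiable, and the quantitative estimates lose derivatives. A time-dependent functional is covered if it extends smoothly and invariantly to paths whose time coordinate is unconstrained. Thus, our results do not contain the time-extended theorem in \cite[Section~6]{st}.

After setting up the calculus below, we study in Section~\ref{sec:tame} a class of functionals with rapid polynomial approximation. Section~\ref{sec:par} constructs the parametrix, and Section~\ref{sec:uat} contains the two universal approximation theorems (UATs). Section~\ref{sec:rough} transfers them to rough paths and non-anticipative functionals. Two technical lemmas are proved in Appendices~\ref{app:int}--\ref{app:hol}.

\subsection{Notation}

We fix $p\in[1,\infty)$, $m:=\lfloor p\rfloor$, and $V:=\R^d$ with basis $e_1,\ldots,e_d$. The letter $W$ denotes a Euclidean space, while $Y$ and $E$ are Banach spaces with norm $\vert\cdot\vert$. We take them to be complex, as the real case follows by complexifying and taking real parts. Constants $C$ may change from line to line. They may depend on $p$, on dimensions, and on orders of differentiation or expansion, but never on the scale parameters $\rho,\eps$ or on the paths considered. A quantity is $O(\rho^{-\infty})$ if for every $q$ it is bounded by $C_q\rho^{-q}$, for all $\rho\geq1$.

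Let $\X(W)$ be the vector space of continuous piecewise linear paths $x:[0,1]\to W$ with $x_0=0$, and let $\X:=\X(V)$. We write $x*x'$ for concatenation, $x^{-1}$ for time reversal, and $x_{s,t}$ for the piece of $x$ between $s$ and $t$, all translated to start at $0$ and parametrized on $[0,1]$. A vector $a$ is identified with the segment $t\mapsto ta$. For a word $u=i_1\cdots i_n$ of length $\vert u\vert=n$, we set
\[
S^u(x):=\int_{\Delta_n}dx^{i_1}_{t_1}\cdots dx^{i_n}_{t_n},\qquad\Delta_n:=\{0\leq t_1\leq\ldots\leq t_n\leq1\},
\]
and we denote by $\Sig_n(Y)$ the space of sums $\sum_{\vert u\vert\leq n}S^u(\cdot)y_u$ with $y_u\in Y$. By the shuffle identity, products and iterated integrals of signature polynomials are again signature polynomials. Degrees add under products, and each integration raises the degree by one.

The signature truncated at level $m$ is denoted by $\Pi(x)$. It belongs to the free step-$m$ nilpotent group $G$ and satisfies Chen's identity $\Pi(x*x')=\Pi(x)\Pi(x')$. The group $G$ has unit $\mathbf 1$, dilations $\dil_\rho$, and the left-invariant Carnot--Carath\'eodory metric $\dist$, with open balls $B_r(y)$ and $B_r:=B_r(\mathbf 1)$. Over any Euclidean space, we put
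\[
\Vert x\Vert:=\Big(\sup_{t_0<\ldots<t_n}\sum_j\dist\big(\mathbf 1,\Pi(x_{t_j,t_{j+1}})\big)^p\Big)^{1/p}.
\]
We use the following facts (see \cite[Chapters~5, 7, and 8]{fv}). The number $\Vert x\Vert=\Vert x^{-1}\Vert$ is at most the length of $x$, and
\begin{equation}\label{eq:norm}
\Vert x*x'\Vert\leq\Vert x\Vert+\Vert x'\Vert,\qquad\Vert Bx\Vert\leq\vert B\vert\,\Vert x\Vert,\qquad\vert S^u(x)\vert\leq\Vert x\Vert^{\vert u\vert}\quad(\vert u\vert\leq m),
\end{equation}
for linear maps $B$. The function $(s,t)\mapsto\Vert x_{s,t}\Vert^p$ is a control, i.e., continuous and superadditive. Hence, a path with $\Vert x\Vert\leq\rho$, where $\rho\geq1$, splits into at most $2\rho^p$ pieces of norm at most one, called \emph{unit pieces}.

Finally, $X_i$ is the left-invariant vector field on $G$ generated by $e_i$, and $C^\infty_b(G^n;E)$ consists of the smooth maps which are bounded together with all iterated left-invariant derivatives. Note that a bounded family in $C^\infty_b(G^n;E)$ is a single element of $C^\infty_b(G^n;\ell^\infty(E))$, by Taylor's formula.

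\subsection{Differential calculus on path space}

In the spirit of \cite{qt}, we measure a path $x$ and a direction $v$ through the joint path $(x,v)$. For $p\geq2$, this differs from the logarithmic chart used in \cite{st}. It suffices to work with piecewise linear paths, because the extension to rough paths will be automatic.

\begin{definition}
A \emph{kernel} is a map $K:\X(W)^n\to E$, and a \emph{functional} is a kernel with $n=1$. We call $K$ \emph{invariant} if it is unchanged when any one argument is composed with an increasing piecewise linear bijection of $[0,1]$. We call $K$ \emph{smooth} if it is $C^\infty$ on every finite-dimensional subspace. In this case, we set $d^jK(x;v):=\partial_s^jK(x+sv)\vert_{s=0}$ and
\[
\Vert K\Vert_{k,R}:=\max_{j\leq k}\sup\big\{\vert d^jK(x;v)\vert:\Vert(x_l,v_l)\Vert\leq R\text{ for }l=1,\ldots,n\big\}.
\]
The space $\Cp(Y)$ consists of the smooth functionals $f:\X\to Y$ for which all these seminorms are finite, and it carries the topology generated by them.
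\end{definition}

For example, $\Cp(Y)$ contains all smooth functions of the terminal value of a differential equation driven by $x$ along $C^\infty_b$-vector fields. Indeed, one can treat $s$ as an additional initial value and use the smoothness of rough flows \cite[Chapter~11]{fv}. We note the scaling relation $\Vert K(\rho\,\cdot)\Vert_{k,R}=\Vert K\Vert_{k,\rho R}$. Moreover, $\Pi(Bz)$ is a polynomial in $B$ with coefficients linear in $\Pi(z)$. Hence, for $\Phi\in C^\infty_b(G;E)$, every seminorm of $\Phi(y\Pi(\cdot))$ is bounded uniformly in $y\in G$.

\begin{lemma}\label{lem:subst}
Let $K$ be a smooth kernel. Insert in each argument a concatenation of a fixed number of paths $B_l(s)z_l$, where $\Vert z_l\Vert\leq R$ and the linear maps $B_l(s)$ depend smoothly on a finite-dimensional parameter $s$. Wherever the derivatives of the $B_l$ of orders $0,\ldots,k$ are bounded by a given constant, those of the resulting function of $s$ are bounded by $C\Vert K\Vert_{k,CR}$, with $C$ independent of $K$ and $R$.
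\end{lemma}
\begin{proof}
Concatenation is linear in the pieces. By the chain rule and polarization, the derivatives are therefore finite linear combinations of terms $d^jK(x;v)$, in which each $(x_l,v_l)$ is a concatenation of bounded linear images of the given paths. Now, \eqref{eq:norm} applies.
\end{proof}

For a smooth invariant functional $\phi$, we define the vertical derivative $D_a\phi(x):=\partial_r\phi(x*ra)\vert_{r=0}$, which is linear in $a$ and again smooth and invariant. We set $D^u:=D_{e_{i_1}}\cdots D_{e_{i_n}}$. The second part of the next lemma is a form of the Chen--Fliess expansion (cf.~\cite{fliess,dt,cgp}).

\begin{lemma}\label{lem:taylor}
Let $\phi$ be a smooth invariant functional. Then, for all paths $x,x',h$, the following holds:
\begin{enumerate}
\item $\phi(x*sa*ta*x')=\phi(x*(s+t)a*x')$ for all vectors $a$ and $s,t\in\R$. Consequently, $\phi(x*h*h^{-1}*x')=\phi(x*x')$.
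\item $\frac1{j!}\partial_\tau^j\phi(x*\tau h)\vert_{\tau=0}=\sum_{\vert u\vert=j}D^u\phi(x)S^u(h)$ for all $j\in\N_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), denote the left-hand side by $g(s,t)$. The identity holds for $st>0$ by invariance, and for $st=0$ by continuity. In particular, constant pieces can be removed. The smooth function $r\mapsto\phi(x*sa*ra*ta*x')$ equals $g(s+r,t)$ if $rs\geq0$, and $g(s,r+t)$ if $rt\geq0$. Taking one-sided derivatives at $r=0$ gives $\partial_sg=\partial_tg$, whence $g(s,t)=g(s+t,0)$. The last claim follows by cancelling one segment at a time.

For (ii), let $h=a_1*\cdots*a_n$. By (i), the derivative $\partial_{s_1}^{j_1}\cdots\partial_{s_n}^{j_n}$ of $\phi(x*s_1a_1*\cdots*s_na_n)$ at zero is $D_{a_1}^{j_1}\cdots D_{a_n}^{j_n}\phi(x)$. It remains to compare with the signature $\exp(a_1)\otimes\cdots\otimes\exp(a_n)$ of $h$.
\end{proof}

From now on, retraced pieces are cancelled without comment. For a smooth invariant kernel $K$ with $n+1$ arguments and $u=i_1\cdots i_n$, we define the smooth invariant functional
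\[
I_u[K](x):=\int_{\Delta_n}K(x_{0,t_1},\ldots,x_{0,t_n},x)\,dx^{i_1}_{t_1}\cdots dx^{i_n}_{t_n},
\]
with $I_\emptyset[K]:=K$. The following estimates are proved in Appendix~\ref{app:int}.

\begin{lemma}\label{lem:int}
With constants independent of $K$, the following holds:
\begin{enumerate}
\item $\Vert I_u[K]\Vert_{k,\rho}\leq C\rho^n\Vert K\Vert_{k+nm,C\rho}$ for all $\rho>0$. In particular, $\Sig_n(Y)\subseteq\Cp(Y)$.
\item There is $R_0=R_0(n)$ such that for $\rho\geq1$ and $\Vert x\Vert\leq\rho$ we have
\[
\vert I_u[K](x)\vert\leq C\rho^{pn}\sup_{t\in\Delta_n}\Vert K_{x,t}\Vert_{nm,R_0},
\]
where $K_{x,t}(h_1,\ldots,h_n):=K(x_{0,t_1}*h_1,\ldots,x_{0,t_n}*h_n,x)$.
\end{enumerate}
\end{lemma}

We also need a smooth choice of connecting paths. Here, an element of $V^{n_0}$ is read as a concatenation of $n_0$ segments.

\begin{lemma}\label{lem:conn}
There exist $n_0\in\N$ and $c\in C_c^\infty(G;V^{n_0})$ with $\Pi(c(y))=y$ for all $y\in B_7$.
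\end{lemma}
\begin{proof}
We construct a smooth right inverse of $\Pi$ on all of $G$ and then multiply by a cutoff. For $m=1$, take a segment. If $c'$ works up to level $m-1$, then $\Pi(c'(y))^{-1}y=\mathbf 1+\sum_{\vert u\vert=m}t_u(y)L_u$, with smooth coefficients $t_u$ and $L_u:=[e_{i_1},[e_{i_2},\ldots,e_{i_m}]]$. The iterated group commutator of the segments $te_{i_1},e_{i_2},\ldots,e_{i_m}$ has truncated signature $\mathbf 1+tL_u$. Appending these commutators to $c'(y)$ completes the induction.
\end{proof}

\section{Tame functionals and holonomies}\label{sec:tame}

In this section, we collect functionals that can be approximated on a ball of radius $\rho$ with a degree that is polynomial in $\rho$. A \emph{polynomial kernel} of degree at most $n$ is a linear combination, with coefficients in $E$, of products $S^{u_1}(x_1)\cdots S^{u_l}(x_l)$ with $\sum_j\vert u_j\vert\leq n$. For such a kernel $Q$ and $n\geq1$, Markov's inequality for the polynomial $[-1,1]\ni s\mapsto Q(x+sv)$ gives
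\begin{equation}\label{eq:markov}
\Vert Q\Vert_{k,R}\leq n^{2k}\Vert Q\Vert_{0,2R}.
\end{equation}

\subsection{Tame kernels}

Throughout, we set $\kappa:=p+m+1$.

\begin{definition}
A smooth invariant kernel $K$ is called \emph{tame} if $\Vert K\Vert_{0,\rho}\leq C\rho^C$ for $\rho\geq1$ and there are polynomial kernels $Q_\rho$ of degree at most $C\rho^\kappa$ with $\Vert K-Q_\rho\Vert_{0,\rho}=O(\rho^{-\infty})$. A family is \emph{uniformly tame} if all constants can be chosen independently of its members.
\end{definition}

\begin{lemma}\label{lem:tame}
Tame kernels have the following properties:
\begin{enumerate}
\item If $K$ is tame, then for every $k$ we have $\Vert K-Q_{2\rho}\Vert_{k,\rho}=O(\rho^{-\infty})$ and
\begin{equation}\label{eq:tame}
\Vert K\Vert_{k,\rho}\leq C\rho^{2\kappa k}\big(1+\Vert K\Vert_{0,2\rho}\big),\qquad\rho\geq1,
\end{equation}
with uniform constants over uniformly tame families.
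\item Tameness is preserved by sums, bounded multilinear maps, and the operators $I_u$.
\item For $\Phi\in C_b^\infty(G^n;E)$, the kernel $\Phi\circ\Pi:x\mapsto\Phi(\Pi(x_1),\ldots,\Pi(x_n))$ is tame.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we write $K-Q_{2\rho}=\sum_{j\geq1}(Q_{2^{j+1}\rho}-Q_{2^j\rho})$ on the ball of radius $2\rho$, and apply Markov's inequality to each summand and to $Q_{2\rho}$. For (ii), the first two claims follow from the definition, and the third follows from (i) and Lemma~\ref{lem:int}~(i).

For (iii), we identify $G^n$ with $\R^D$ through the logarithm and fix a cube containing $B_2^n$. On this cube, $\Phi\circ\dil_\rho$ has $C^k$-norm at most $C\rho^{mk}$. Hence, its Chebyshev coefficient of index $\nu\neq0$ is bounded by $C\rho^{mk}\vert\nu\vert^{-k}$, for every $k$. The corresponding Chebyshev polynomial has $C^j$-norm at most $C\vert\nu\vert^{2j}$. Truncating at $\vert\nu\vert\leq\rho^{m+1}$ and undoing the dilation, we obtain polynomials $\Phi_\rho$ of degree at most $\rho^{m+1}$ such that
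\begin{equation}\label{eq:cheb}
\Phi-\Phi_\rho\text{ and each of its left-invariant derivatives are }O(\rho^{-\infty})\text{ on }B_{2\rho}^n.
\end{equation}
The kernel $\Phi_\rho\circ\Pi$ is polynomial of degree at most $m\rho^{m+1}$.
\end{proof}

\subsection{Holonomies}

Let $H$ be a complex Hilbert space and $A=(A_1,\ldots,A_d)\in C_b^\infty(G;L(H)^d)$. For $y\in G$ and $x\in\X$, we denote by $U^A(y;x)$ the terminal value of the solution of
\begin{equation}\label{eq:hol}
\dot U_t=\sum_{i=1}^dA_i\big(y\Pi(x_{0,t})\big)\dot x^i_t\,U_t,\qquad U_0=\mathrm{id},
\end{equation}
and set $U^A(x):=U^A(\mathbf 1;x)$. This functional is smooth and invariant, and it satisfies
\begin{equation}\label{eq:cocycle}
U^A(y;x*x')=U^A(y\Pi(x);x')\,U^A(y;x),\qquad U^A(y;x)^{-1}=U^A(y\Pi(x);x^{-1}).
\end{equation}
The Taylor series of the entire function $\zeta\mapsto U^{\zeta A}(y;x)$ is the Picard series of \eqref{eq:hol}. The next lemma is proved in Appendix~\ref{app:hol}.

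\begin{lemma}\label{lem:hol}
For every $k\in\N_0$, the following holds:
\begin{enumerate}
\item For every $R>0$, the seminorms $\Vert U^A(y;\cdot)^{\pm1}\Vert_{k,R}$ are bounded uniformly for $y\in G$ and for $A$ in a bounded subset of $C^\infty_b(G;L(H)^d)$.
\item If all $A_i(y)$ are skew-adjoint, then $U^A$ is tame.
\item If all $A_i(y)$ are skew-adjoint, then $\Vert U^{\zeta A}\Vert_{k,\rho}\leq C\rho^C\exp(C\vert\imag\zeta\vert\rho^p)$ for $\vert\zeta\vert\leq2$ and $\rho\geq1$.
\end{enumerate}
\end{lemma}

\section{A parametrix on path space}\label{sec:par}

In this section, we replace the evaluation at a path by an average of evaluations at polygons. The weights of this average have to be smooth and invariant. By Lemma~\ref{lem:taylor}, they must then return to their earlier values whenever the path is retraced. We therefore obtain them from a unitary evolution.

\subsection{Unitary transport of chains}

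Let $\Gamma\subset G$ be a maximal $1$-separated set. By a volume comparison, balls of a fixed radius contain boundedly many points of $\Gamma$. We choose real functions $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$ and $\vartheta\in C_c^\infty(B_3)$ with $\vartheta=\pi/2$ on $B_2$, and we set
\[
\chi_\gamma(y):=\chi(\gamma^{-1}y)\Big(\sum_{\gamma'\in\Gamma}\chi(\gamma'^{-1}y)^2\Big)^{-1/2},\qquad\gamma\in\Gamma.
\]
These functions form a bounded family in $C_b^\infty(G)$ with $\sum_\gamma\chi_\gamma^2=1$.

A \emph{chain} is a finite sequence $\lambda=(\gamma_0,\ldots,\gamma_n)$ in $\Gamma$ with $n\geq0$. We write $n(\lambda):=n$ and $\bar\lambda:=\gamma_n$. Using the map $c$ of Lemma~\ref{lem:conn}, we associate with $\lambda$ the polygon
\[
w_\lambda:=c(\gamma_0^{-1}\gamma_1)*\cdots*c(\gamma_{n-1}^{-1}\gamma_n),
\]
where $w_\lambda:=0$ if $n=0$. Two chains are called \emph{neighbours at $y\in G$} if one can pass from one to the other by at most four moves, each appending or deleting a last point, through chains that all end in $B_3(y)$, including the two given ones. The number of neighbours of a chain, at all points $y$ together, is bounded by a constant.

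Let $\Lambda$ be the set of chains and $H:=\ell^2(\Lambda)$, with basis $(\e_\lambda)_{\lambda\in\Lambda}$. We define
\begin{align*}
J(y)\e_\lambda&:=\cos\vartheta(\bar\lambda^{-1}y)\,\e_\lambda+\sin\vartheta(\bar\lambda^{-1}y)\sum_{\gamma\in\Gamma}\chi_\gamma(y)\,\e_{(\lambda,\gamma)},&\xi(y)&:=\sum_{\gamma\in\Gamma}\chi_\gamma(y)\,\e_{(\gamma)},\\
P(y)&:=\mathrm{id}-J(y)J(y)^\top,&A_i&:=[X_iP,P].
\end{align*}

\begin{lemma}\label{lem:proj}
The maps $P,A_i,\xi$ are of class $C_b^\infty$. Each $P(y)$ is an orthogonal projection whose range contains the unit vector $\xi(y)$, and each $A_i(y)$ is real and antisymmetric. If $y$ lies in the support of $P_{\lambda\lambda'}$ or of $(A_i)_{\lambda\lambda'}$, then $\lambda$ and $\lambda'$ are neighbours at $y$.
\end{lemma}
\begin{proof}
By construction, $\chi_\gamma(y)\cos\vartheta(\gamma^{-1}y)=0$ for all $\gamma$ and $y$. Hence, the vectors $J(y)\e_\lambda$ are orthonormal and orthogonal to $\xi(y)$, which gives the algebraic claims. Next, let $Z:=J-\mathrm{id}$. If $y$ lies in the support of $Z_{\lambda'\lambda}$, then $\lambda'$ equals $\lambda$ or extends it by one point, and both chains end in $B_3(y)$. Thus, $Z$ has boundedly many non-zero entries in each row and column, and these form a bounded family in $C_b^\infty(G)$. By Schur's test, $Z\in C_b^\infty(G;L(H))$. The remaining claims follow from $P=-Z-Z^\top-ZZ^\top$.
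\end{proof}

From now on, $U:=U^A$ refers to this connection. It takes values in the real orthogonal operators. For $g,g'\in\X$, we define the real unit vector
\begin{equation}\label{eq:psi}
\psi(g,g'):=U(g')U(g)^\top\xi(\Pi(g)),\qquad\text{so that}\qquad\psi(g,g*h)=U(\Pi(g);h)\,\xi(\Pi(g)).
\end{equation}
The kernel $\psi$ is tame by Lemmas~\ref{lem:tame} and~\ref{lem:hol}. We now show that it is carried by polygons which follow the path.

\begin{lemma}\label{lem:follow}
If $\psi_\lambda(g,g*h)\neq0$, then $\bar\lambda\in B_3(\Pi(g*h))$ and $\Vert w_\lambda\Vert^p\leq C(\Vert h\Vert^p+n(\lambda))$.
\end{lemma}
\begin{proof}
Let $y_t:=\Pi(g*h_{0,t})$ and $U_t:=U(y_0;h_{0,t})$. Differentiating $P^2=P$ gives $P(X_iP)P=0$ and $[A_i,P]=X_iP$. Therefore, $U_t^{-1}P(y_t)U_t$ is constant and $P(y_1)\psi=\psi$. The first claim follows from Lemma~\ref{lem:proj}.

For the second claim, let $\lambda=(\gamma_0,\ldots,\gamma_n)$. Some term of the Picard series of $U_1\xi(y_0)$ has a non-zero $\lambda$-coordinate. Hence, $\gamma_0\in B_2(y_0)$, and $\lambda$ is reached from $(\gamma_0)$ by passing successively to neighbours at points $y_r$, along a non-decreasing sequence of times $r$. Let $t_0:=0$, and let $t_j$ be the time at which the $j$-th entry is appended for the last time. Then,
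\[
t_0\leq\ldots\leq t_n,\qquad\dist(\gamma_j,y_{t_j})<3,\qquad\dist(\gamma_{j-1},\gamma_j)<6.
\]
In particular, the lift of $w_\lambda$ started at $\gamma_0$ consists of $n$ pieces of bounded length with junctions $\gamma_j$. Consider a partition of its parameter interval. The intervals lying within one piece contribute at most $Cn$ in total to the sum of $p$-th powers. There are at most $n$ other intervals. If $\gamma_j$ and $\gamma_{j'}$ are the first and last junctions inside such an interval, then its increment has size at most $C+\dist(y_{t_j},y_{t_{j'}})$. The resulting intervals $[t_j,t_{j'}]$ do not overlap, which gives the estimate.
\end{proof}

\begin{lemma}\label{lem:tail}
For all $k$ and $R_0$ there exist $C,C_0\geq1$ with the following property. Let $\rho\geq1$, $\Vert x\Vert\leq\rho$, $r\leq t$, and $\Vert(h,v)\Vert,\Vert(h',v')\Vert\leq R_0$. Then, the numbers
\[
q_\lambda:=\max_{j\leq k}\Big\vert\partial_s^j\psi_\lambda\big(x_{0,r}*(h+sv),\,x_{0,t}*(h'+sv')\big)\big\vert_{s=0}\Big\vert
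\]
satisfy $\sum_\lambda q_\lambda^2\leq C$ and $\sum_{\Vert w_\lambda\Vert>C_0\rho}q_\lambda^2\leq e^{-2\rho^p}$.
\end{lemma}
\begin{proof}
With $y_t:=\Pi(x_{0,t})$, the vector in question equals
\begin{equation}\label{eq:three}
U(y_t;h'+sv')\,U(y_r;x_{r,t})\,U(y_r;h+sv)^{-1}\,\xi\big(y_r\Pi(h+sv)\big).
\end{equation}
The second factor is orthogonal and independent of $s$. Thus, Lemma~\ref{lem:hol}~(i) gives the first bound.

Next, the matrices $(A_i^\sharp)_{\lambda\lambda'}:=e^{n(\lambda)-n(\lambda')}(A_i)_{\lambda\lambda'}$ are again of class $C_b^\infty$, since $\vert n(\lambda)-n(\lambda')\vert\leq4$ for neighbours. Multiplication by $e^{-n(\lambda)}$ fixes $\xi$ and intertwines $A^\sharp$ with $A$, hence also their holonomies. Therefore, $(e^{n(\lambda)}\psi_\lambda)_\lambda$ is given by \eqref{eq:three} with $A^\sharp$ in place of $A$. By splitting $x_{r,t}$ into unit pieces, we obtain $\sum_\lambda e^{2n(\lambda)}q_\lambda^2\leq e^{C\rho^p}$.

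Finally, if $q_\lambda\neq0$, then the $\lambda$-coordinate of \eqref{eq:three} is non-zero for some $\vert s\vert\leq1$. By Lemma~\ref{lem:follow}, we have $n(\lambda)\geq\Vert w_\lambda\Vert^p/C-C\rho^p$. This gives the second bound for large $C_0$.
\end{proof}

\subsection{Iteration of Duhamel's formula}

The following result reduces a general invariant functional to integrals of holonomies. Note that $m+1-p>0$ for every $p\geq1$.

\begin{proposition}\label{prop:par}
Let $N\in\N$. For every invariant $f\in\Cp(Y)$, $R\geq1$, and $\eps\in(0,1]$, there exists a functional $T=T[f,R,\eps]$, linear in $f$, with the following properties:
\begin{enumerate}
\item With $C$ independent of $f,R,\eps$, it holds that
\[
\Vert f-T(\cdot/\eps)\Vert_{0,R}\leq C\eps^{(m+1-p)N}R^{pN}\Vert f\Vert_{(2m+2)N,CR}.
\]
\item We have $T=\sum_{\vert u\vert<N}(-1)^{\vert u\vert}I_u[K_u]$, where for $\vert u\vert=n$
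\[
K_u(g_1,\ldots,g_{n+1})=\Phi_u\big(\Pi(g_1),\ldots,\Pi(g_{n+1})\big)[\psi_1,\psi_1,\ldots,\psi_{n+1},\psi_{n+1}].
\]
Here, $\psi_j:=\psi(g_{j-1},g_j)$ with $g_0:=0$, and $\Phi_u$ is a $C_b^\infty$-map from $G^{n+1}$ into the bounded multilinear maps $H^{2n+2}\to Y$.
\item If $(f,R,\eps)$ ranges over a set on which $\Vert f\Vert_{k,kR}$ is bounded for each $k\in\N$, then the functionals $T[f,R,\eps]$ are uniformly tame.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $\rho:=R/\eps$ and $F:=f(\eps\,\cdot)$. Let $R_0=R_0(N)$ be as in Lemma~\ref{lem:int}~(ii), let $C_0$ be given by Lemma~\ref{lem:tail} for this $R_0$ and $k=Nm$, and define $\Lambda_\rho:=\{\lambda:\Vert w_\lambda\Vert\leq C_0\rho\}$, with indicator $1_\lambda$.

\emph{Step 1: The expansion.} We write $\delta[x]$ for the evaluation of invariant elements of $\Cp(Y)$ at $x$. We set $\delta[x]*\delta[x']:=\delta[x*x']$ and extend this product to sums and to derivatives in parameters. For $g,g'\in\X$ with $y:=\Pi(g)$, $y':=\Pi(g')$, and $\psi:=\psi(g,g')$, we define
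\begin{align}
\ell_\lambda(y,y')&:=c(\gamma_0^{-1}y)^{-1}*w_\lambda*c(\bar\lambda^{-1}y'),\qquad\lambda=(\gamma_0,\ldots,\gamma_n),\notag\\
\sigma(g,g')&:=\sum_{\lambda\in\Lambda_\rho}\psi_\lambda^2\,\delta[\ell_\lambda(y,y')],\label{eq:sigma}\\
\theta_i(g,g')&:=\sum_{\lambda,\lambda'}\psi_\lambda A_i(y')_{\lambda\lambda'}\psi_{\lambda'}\Big(1_\lambda\delta[\ell_\lambda(y,y')]-1_{\lambda'}\delta[\ell_{\lambda'}(y,y')]\Big)\notag\\
&\qquad+\sum_{\lambda\in\Lambda_\rho}\psi_\lambda^2\,\partial_r\delta\big[\ell_\lambda(y,y'\Pi(re_i))*(-re_i)\big]\Big\vert_{r=0}.\label{eq:theta}
\end{align}
The polygons occurring here have bounded norm, chains have boundedly many neighbours, and $\psi$ is smooth with values in $H$. By Lemma~\ref{lem:subst} and the Cauchy--Schwarz inequality, these sums and their products therefore converge absolutely and may be differentiated term by term.

Since $\psi(g,g)=\xi(y)$ is carried by chains with one point, we have $\sigma(g,g)=\delta[0]$. Moreover, \eqref{eq:hol}, the antisymmetry of $A_i$, and Lemma~\ref{lem:taylor}~(i) show that
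\[
\frac{d}{dt}\Big(\sigma(x_{0,r},x_{0,t})*\delta[x_{t,1}]\Big)=\sum_i\theta_i(x_{0,r},x_{0,t})*\delta[x_{t,1}]\,\dot x^i_t
\]
on each linear piece of $x$. Integration over $[r,1]$ gives Duhamel's formula
\[
\delta[x_{r,1}]=\sigma(x_{0,r},x)-\sum_i\int_r^1\theta_i(x_{0,r},x_{0,t})*\delta[x_{t,1}]\,dx_t^i.
\]
We start at $r=0$ and apply this formula $N$ times. With $\Theta_u:=\theta_{i_1}(g_0,g_1)*\cdots*\theta_{i_n}(g_{n-1},g_n)$ and
\[
K_u:=\big(\Theta_u*\sigma(g_n,g_{n+1})\big)(F),\qquad M_u:=\big(\Theta_u*\delta[g_n^{-1}*g_{n+1}]\big)(F),
\]
we obtain
\begin{equation}\label{eq:exp}
F=T+(-1)^N\sum_{\vert u\vert=N}I_u[M_u],\qquad T:=\sum_{\vert u\vert<N}(-1)^{\vert u\vert}I_u[K_u].
\end{equation}

\emph{Step 2: Proof of {\upshape(ii)} and {\upshape(iii)}.} Inserting \eqref{eq:sigma}--\eqref{eq:theta} shows that $K_u$ has the stated form. The matrix entries of $\Phi_u$ are built from entries of the $A_i$ and from derivatives of $F$, of order less than $N$, at concatenations of paths $\ell_\lambda$ with $\lambda\in\Lambda_\rho$. They vanish unless the two indices in each pair are equal or neighbours. Since $\Vert\eps w_\lambda\Vert\leq C_0R$ on $\Lambda_\rho$, Lemma~\ref{lem:subst} bounds their left-invariant derivatives up to order $k$ by $C\Vert f\Vert_{k+N,CR}$. The Cauchy--Schwarz inequality gives the same bound for $\Phi_u$, which proves (ii). In the situation of (iii), the maps $\Phi_u$ form a bounded family in $C^\infty_b$. Hence, by Lemma~\ref{lem:tame} and the tameness of $\psi$, the family of all $T$ is a single tame functional with values in $\ell^\infty(Y)$.

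\emph{Step 3: Proof of {\upshape(i)}.} Let $\Vert x\Vert\leq\rho$, $\vert u\vert=N$, and $t\in\Delta_N$. For $\Vert(h_j,v_j)\Vert\leq R_0$, put $g_j(s):=x_{0,t_j}*(h_j+sv_j)$ and $y_j(s):=\Pi(g_j(s))$, with $g_0:=0$ and $y_0:=\mathbf 1$. By \eqref{eq:exp} and Lemma~\ref{lem:int}~(ii), it suffices to prove that
\begin{equation}\label{eq:goal}
\big\vert M_u(g_1(\cdot),\ldots,g_N(\cdot),x)\big\vert_*\leq C\eps^{(m+1)N}\Vert f\Vert_{(2m+2)N,CR},
\end{equation}
where $\vert\varphi\vert_*:=\max_{l\leq Nm}\vert\varphi^{(l)}(0)\vert$.

By \eqref{eq:theta}, the factor $\theta_{i_j}(g_{j-1}(s),g_j(s))$ is a sum of terms $a(s)\mu(s)$. The scalar $a$ is $\psi_\lambda(A_{i_j})_{\lambda\lambda'}\psi_{\lambda'}$ or $\psi_\lambda^2$, and $\mu$ is of one of three types:
\begin{enumerate}[label={\upshape(\alph*)}]
\item a difference $\delta[\ell_\lambda]-\delta[\ell_{\lambda'}]$ with $\lambda,\lambda'\in\Lambda_\rho$;
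\item an $r$-derivative as in the last line of \eqref{eq:theta};
\item a single signed evaluation, arising from a pair with exactly one member in $\Lambda_\rho$.
\end{enumerate}
Lemma~\ref{lem:tail}, the Cauchy--Schwarz inequality, and $\rho\geq1/\eps$ give
\begin{equation}\label{eq:coeff}
\sum_{\text{(a), (b)}}\vert a\vert_*\leq C,\qquad\sum_{\text{(c)}}\vert a\vert_*\leq Ce^{-\rho^p}\leq C\eps^{m+1}.
\end{equation}
Terms with $\vert a\vert_*=0$ do not contribute to \eqref{eq:goal}, so we discard them.

In a remaining term of type (a), the chains $\lambda,\lambda'$ are neighbours at $y_j(0)$. Let $\nu$ be their longest common initial chain and $w:=c(\gamma_0^{-1}y_{j-1}(s))^{-1}*w_\nu$. Then, $\mu=\delta[w*b]-\delta[w*b']$, where $b,b'$ have at most $5n_0$ segments. All points of $\lambda$ and $\lambda'$ from $\bar\nu$ onwards lie in $B_3(y_j(0))$. Hence, Lemma~\ref{lem:conn} yields
\[
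\Pi(b)=\Pi(b')=\bar\nu^{-1}y_j(s)\qquad\text{for small }s.
\]
In a remaining term of type (b), Lemma~\ref{lem:follow} gives $\dist(\bar\lambda,y_j(0))\leq3$. With $\nu:=\lambda$, we thus have $\mu=\partial_r\delta[w*b(r)]\vert_{r=0}$, where $\Pi(b(r))=\bar\lambda^{-1}y_j(s)$ is independent of $r$ for small $r,s$. In both cases, let $\mu^\tau$ be obtained by multiplying the short paths $b,b'$ by $\tau$. By Lemma~\ref{lem:taylor}~(ii), the $\tau$-derivatives of $\mu^\tau$ of orders $0,\ldots,m$ vanish at $\tau=0$. Therefore,
\begin{equation}\label{eq:gain}
\mu=\frac1{m!}\int_0^1(1-\tau)^m\,\partial_\tau^{m+1}\mu^\tau\,d\tau.
\end{equation}
This identity remains valid inside products, since $F(x'*\cdot*x'')$ is smooth and invariant for all $x',x''$.

Now, choose one term $\mu_j$ from each factor, and suppose that $N'$ of them are of type (a) or (b). We insert \eqref{eq:gain} for these. Then, the $s$-derivatives up to order $Nm$ of
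\begin{equation}\label{eq:term}
\big(\mu_1*\cdots*\mu_N*\delta[g_N(s)^{-1}*x]\big)(F)
\end{equation}
at zero are averages of finite linear combinations, with bounded coefficients, of partial derivatives of
\[
f\big(\eps b_0*\eps w_{\nu_1}*\eps b_1*\cdots*\eps w_{\nu_N}*\eps b_N*\eps(h_N+sv_N)^{-1}*\eps x_{t_N,1}\big)
\]
with respect to $s$ and the segments of $b_0,\ldots,b_N$. Here, each $b_j$ consists of boundedly many bounded segments, and $\Vert\eps w_{\nu_j}\Vert\leq C_0R$. The total order of differentiation is at most $(m+1)N+N+Nm=(2m+2)N$. At least $(m+1)N'$ derivatives fall on segments of the $b_j$, and each of them produces a factor $\eps$. By Lemma~\ref{lem:subst}, the $\vert\cdot\vert_*$-seminorm of \eqref{eq:term} is thus at most
\[
C\eps^{(m+1)N'}\Vert f\Vert_{(2m+2)N,CR}.
\]
Finally, we multiply by the coefficients and sum, using the Leibniz rule and \eqref{eq:coeff}. The $N-N'$ factors of type (c) supply the missing powers of $\eps$. This proves \eqref{eq:goal}.
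\end{proof}

\section{Universal approximation of invariant functionals}\label{sec:uat}

We now combine Proposition~\ref{prop:par} with Section~\ref{sec:tame}, first on balls and then on the whole path space.

\subsection{UAT on bounded sets}

For any map $f:\X\to Y$, we denote the error of best approximation by
\[
E_n(f,R):=\inf_{Q\in\Sig_n(Y)}\ \sup_{\Vert x\Vert\leq R}\vert f(x)-Q(x)\vert.
\]

\begin{theorem}[Universal approximation on $\Cp(Y)$]\label{thm:main}
Let $p\in[1,\infty)$ and let $Y$ be a Banach space. Then, for every map $f:\X\to Y$, the following are equivalent:
\begin{enumerate}
\item $f$ belongs to $\Cp(Y)$ and is invariant.
\item $E_n(f,R)=O(n^{-\infty})$ for every $R>0$.
\item $f\in\Cp(Y)$, and there are $Q_n\in\Sig_n(Y)$ with $\Vert f-Q_n\Vert_{k,R}=O(n^{-\infty})$ for all $k\in\N_0$ and $R>0$.
\item $f$ belongs to the closure of $\bigcup_n\Sig_n(Y)$ in $\Cp(Y)$.
\end{enumerate}
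\end{theorem}
\begin{proof}
First, assume (i) and fix $R\geq1$ and $N\in\N$. By Proposition~\ref{prop:par}~(iii), the functionals $T_\eps:=T[f,R,\eps]$ are uniformly tame. Hence, $T_\eps$ differs on the ball of radius $R/\eps$ by at most $C\eps^N$ from a signature polynomial of degree at most $C(R/\eps)^\kappa$. Dilations preserve the degree. For large $n$, we may therefore take $\eps$ to be a constant multiple of $n^{-1/\kappa}$ and conclude from Proposition~\ref{prop:par}~(i) that
\[
E_n(f,R)\leq C_{f,R,N}\,n^{-(m+1-p)N/\kappa}.
\]
Since $\kappa$ does not depend on $N$, this gives (ii).

Next, assume (ii). If $R_n$ increases to infinity slowly enough, then for all large $n$ there exists $Q_n\in\Sig_n(Y)$ with $\vert f-Q_n\vert\leq n^{-R_n}$ on the ball of radius $R_n$. As soon as $R_n\geq2R$, the inequality \eqref{eq:markov} gives
\[
\Vert Q_{n+1}-Q_n\Vert_{k,R}\leq2(n+1)^{2k}n^{-R_n}.
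\]
Bounded subsets of a finite-dimensional subspace of $\X$ have bounded length. Thus, by polarization, $(Q_n)_n$ converges on such a subspace locally uniformly with all partial derivatives. Hence, $f$ is smooth, and summing the last estimate gives (iii).

Finally, (iii) implies (iv), and (iv) implies (i) because invariance passes to pointwise limits.
\end{proof}

The freedom in the choice of $Y$ makes the rate uniform in $f$.

\begin{corollary}[Jackson inequality]
For every $q>0$ there exist $k\in\N$ and $C>0$ such that all invariant $f\in\Cp(Y)$, $R>0$, and $n\in\N$ satisfy
\[
E_n(f,R)\leq Cn^{-q}\Vert f\Vert_{k,CR}.
\]
\end{corollary}
\begin{proof}
By scaling, we may take $R=1$. If the claim fails, there are invariant $f_j$ and integers $n_j$ with $\Vert f_j\Vert_{j,j}\leq1$ and $n_j^qE_{n_j}(f_j,1)\geq j$. Every seminorm is bounded along $(f_j)_j$, so this sequence is an invariant element of $\Cp(\ell^\infty(Y))$. This contradicts Theorem~\ref{thm:main}.
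\end{proof}

\subsection{Weighted UAT}

For $\alpha,\beta>0$, we consider the weight $\Psi(x,v):=\exp(\beta\Vert(x,v)\Vert^\alpha)$ and the norms
\[
\Vert f\Vert_{\mathcal B^k_\Psi}:=\max_{j\leq k}\ \sup_{x,v\in\X}\frac{\vert d^jf(x;v)\vert}{\Psi(x,v)}.
\]
Theorem~\ref{thm:main} cannot be globalized by a cutoff. Indeed, by Lemma~\ref{lem:taylor}~(i), a smooth invariant functional with bounded support is zero.

\begin{theorem}[Weighted universal approximation]\label{thm:weighted}
Let $\alpha\geq p$ and $\beta>0$. Assume that $f\in\Cp(Y)$ satisfies $\log^+\Vert f\Vert_{j,R}=o(R^\alpha)$ as $R\to\infty$, for every $j\in\N_0$. Then, $f$ is invariant if and only if for every $k\in\N_0$ and $\eta>0$ there is a signature polynomial $Q$ with $\Vert f-Q\Vert_{\mathcal B^k_\Psi}<\eta$.
\end{theorem}
\begin{proof}
Invariance is clearly necessary. For the converse, we fix $k$ and choose $N$ with $(m+1-p)N>8\kappa k+3$.

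\emph{Step 1: Reduction to the parametrix.} For $R\geq4$, we define $\eps=\eps(R)$ by
\[
1/\eps:=R^{j(R)}+\Vert f\Vert_{j(R),j(R)R},
\]
where $j(R)\in\N$ increases to infinity so slowly that $\log(1/\eps)=o(R^\alpha)$. Then, $\eps R^j$ and $\eps\Vert f\Vert_{j,jR}$ are bounded in $R$ for each $j$. Let $T_R:=T[f,R,\eps]$ and $f_R:=T_R(\cdot/\eps)$. By Proposition~\ref{prop:par}, the family $(\eps T_R)_R$ is uniformly tame and
\[
\Vert f-f_R\Vert_{0,R}\leq C\eps^{(m+1-p)N-2}.
\]
In particular, $\Vert\eps T_R\Vert_{0,R/\eps}\leq C$. Since $R/\eps\leq\eps^{-2}$, the inequality \eqref{eq:tame} gives $\Vert f-f_R\Vert_{2k,R/2}\leq C\eps^{-8\kappa k-1}$. We now apply the interpolation inequality $\Vert\varphi\Vert_{C^k}^2\leq C\Vert\varphi\Vert_{C^0}\Vert\varphi\Vert_{C^{2k}}$ on $[-1,1]$ to $\varphi(s):=(f-f_R)(x+sv)$. By the choice of $N$, it yields $\Vert f-f_R\Vert_{k,R/4}\to0$ as $R\to\infty$.

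On the other hand, uniform tameness and \eqref{eq:tame} give $\Vert f_R\Vert_{k,r}\leq C(r/\eps)^C$ for all $r\geq1$. Since $\log(1/\eps)=o(R^\alpha)$, it follows that
\[
\sup_{r\geq R/4}e^{-\beta r^\alpha}\big(\Vert f\Vert_{k,r}+\Vert f_R\Vert_{k,r}\big)\to0.
\]
Together, we obtain $\Vert f-f_R\Vert_{\mathcal B^k_\Psi}\to0$.

It remains to approximate $T=T_R$, for fixed $R$, in the norm with weight $\exp(b\Vert(x,v)\Vert^p)$, where $b:=\beta\eps^p$. We identify functionals with their derivatives up to order $k$, regarded as elements of the corresponding weighted $\ell^\infty$-space $\mathcal B$. Let $\overline\Sig\subseteq\mathcal B$ be the closure of the signature polynomials. We use twice the following principle. A bounded, coordinatewise holomorphic map from a connected open set containing $0$ into an $\ell^\infty$-space is holomorphic, by Cauchy's estimates. If its Taylor coefficients at $0$ belong to a closed subspace, then so do all its values, by the identity theorem in the quotient.

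\emph{Step 2: $I_u[\Phi\circ\Pi]\in\overline\Sig$ for $\vert u\vert=n$ and $\Phi\in C_b^\infty(G^{n+1};Y)$.} We identify $G^{n+1}$ with $\R^D$ through the logarithm. As $m\leq p$, the Euclidean norm of $\log\Pi(x)$ is at most $C(1+\Vert x\Vert^p)$. Thus, for every smooth $\Phi$ and $r\geq1$, Lemma~\ref{lem:int}~(i) and the chain rule give
\[
\Vert I_u[\Phi\circ\Pi]\Vert_{k,r}\leq Cr^C\max_{\vert\nu\vert\leq k+nm}\ \sup_{\vert y\vert\leq Cr^p}\vert\partial^\nu\Phi(y)\vert.
\]
Hence, for small $b'>0$, the map $\Phi\mapsto I_u[\Phi\circ\Pi]\in\mathcal B$ is continuous for the norm $\max_{\vert\nu\vert\leq k+nm}\sup_ye^{-b'\vert y\vert}\vert\partial^\nu\Phi(y)\vert$. It sends polynomials to signature polynomials. For $\omega\in\R^D$, the above principle applied to $\zeta\mapsto e^{\mathrm i\zeta\langle\omega,\cdot\rangle}$ near $[0,1]$ shows that $e^{\mathrm i\langle\omega,\cdot\rangle}$ is a limit of polynomials in this norm. By Fourier inversion, so is every element of $C_c^\infty(\R^D;Y)$. By a cutoff, so is every smooth map with polynomially bounded partial derivatives. This includes $C_b^\infty(G^{n+1};Y)$, because coordinate vector fields are combinations of left-invariant ones with polynomial coefficients.

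\emph{Step 3: $T\in\overline\Sig$.} Let $T(\zeta)$ be obtained from the formula in Proposition~\ref{prop:par}~(ii) by keeping $\Phi_u$ fixed and replacing $U$ by $U^{\zeta A}$ in the first formula of \eqref{eq:psi}. Lemmas~\ref{lem:int}~(i) and~\ref{lem:hol}~(iii) give
\[
\Vert T(\zeta)\Vert_{k,r}\leq Cr^C\exp(C\vert\imag\zeta\vert r^p),\qquad\vert\zeta\vert\leq2,\ r\geq1.
\]
Thus, $\zeta\mapsto T(\zeta)\in\mathcal B$ is bounded and coordinatewise holomorphic near $[0,1]$. We insert the Picard series and split the domains of integration according to the order of the time variables. This expresses each Taylor coefficient at $0$ as a finite sum of functionals from Step~2. Therefore, $T=T(1)\in\overline\Sig$.
\end{proof}

\begin{remark}
For $p\in\N$ and $d\geq2$, the condition $\alpha\geq p$ cannot be weakened. Indeed, choose a path $h$ with $\Pi(h)=\mathbf 1+L$, where $L$ is a Lie element of degree $p$, and a word $u$ of length $p$ with $S^u(h)=1$. For $t\in\R$, the $n$-fold concatenation of $(\vert t\vert/n)^{1/p}h^{\pm1}$, with the sign of $t$, has norm at most $C\vert t\vert^{1/p}$. Its signature tends to $\exp(tL)$ as $n\to\infty$. Hence, a weighted approximation of $f=\varphi(S^u)$, with $0\neq\varphi\in C_c^\infty(\R)$, would give polynomials converging to $\varphi$ with respect to the weight $\exp(C\vert t\vert^{\alpha/p})$. For $\alpha<p$, this weight has a finite logarithmic integral, so every such limit extends to an entire function (see \cite[Chapter~VI]{koosis}). This is a contradiction.
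\end{remark}

\section{Rough paths and non-anticipative functionals}\label{sec:rough}

In this section, we remove the restriction to piecewise linear paths. Let $\Omega_p(W)$ be the space of weakly geometric $p$-rough paths, i.e., continuous paths of finite $p$-variation in the free step-$m$ nilpotent group over $W$ which start at $\mathbf 1$. For $\mathbf z\in\Omega_p(V\oplus V)$, let $\mathbf z^s\in\Omega_p(V)$ be its image under $(x,v)\mapsto x+sv$, and put $d^jf(\mathbf z):=\partial_s^jf(\mathbf z^s)\vert_{s=0}$.

\begin{corollary}[Universal approximation on $\Omega_p(V)$]
Every invariant $f\in\Cp(Y)$ has a unique extension to $\Omega_p(V)$ that is continuous on each $p$-variation ball with respect to uniform convergence. This extension depends only on the signature, and $s\mapsto f(\mathbf z^s)$ is smooth for every $\mathbf z\in\Omega_p(V\oplus V)$. Moreover, the approximations in Theorems~\ref{thm:main}~{\upshape(iii)} and~\ref{thm:weighted} hold with the suprema taken over $\Omega_p(V\oplus V)$.
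\end{corollary}
\begin{proof}
We use two facts from \cite[Chapters~8 and 9]{fv}. Every $\mathbf z\in\Omega_p(W)$ is a uniform limit of lifts of paths in $\X(W)$ of norm at most $4\Vert\mathbf z\Vert$. In addition, the signature coordinates are continuous on balls with respect to uniform convergence. Hence, a bound for a signature polynomial and its derivatives on the piecewise linear ball of radius $4R$ passes to the rough ball of radius $R$. The sequence $(Q_n)_n$ of Theorem~\ref{thm:main}~(iii) therefore converges on rough balls with all derivatives and at the same rate. Its limit is the required extension. The weighted claim follows in the same way from Theorem~\ref{thm:weighted} with $4^{-\alpha}\beta$ in place of $\beta$.
\end{proof}

\begin{remark}
For $p<2$, the completion of $(\X,\Vert\cdot\Vert)$ is a Banach space, which for $p=1$ consists of the absolutely continuous paths starting at $0$. By density and polarization, Theorem~\ref{thm:main} then takes the following form. Every invariant Fr\'echet smooth map on this space whose derivatives are bounded on balls is a limit of signature polynomials, uniformly on balls and in the operator norm of each Fr\'echet derivative.
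\end{remark}

Finally, we call a map $F:[0,1]\times\X\to Y$ \emph{rate independent} if $F(t,x\circ\varphi)=F(\varphi(t),x)$ for all continuous non-decreasing piecewise linear $\varphi:[0,1]\to[0,1]$ with $\varphi(0)=0$. Taking $\varphi(r)=tr$ shows that $F(t,x)=f(x_{0,t})$ with $f:=F(1,\cdot)$, so that $F$ is non-anticipative. Its vertical derivatives are $D^uF(t,x):=D^uf(x_{0,t})$. As in \cite{cgp}, they need not commute.

\begin{corollary}[Universal approximation of non-anticipative functionals]
Let $F$ be rate independent with $F(1,\cdot)\in\Cp(Y)$. Then, there are $Q_n\in\Sig_n(Y)$ such that for every word $u$ and every $R>0$ we have
\[
\sup_{t\in[0,1]}\ \sup_{\Vert x\Vert\leq R}\big\vert D^uF(t,x)-D^uQ_n(x_{0,t})\big\vert=O(n^{-\infty}).
\]
\end{corollary}
\begin{proof}
The functional $f=F(1,\cdot)$ is invariant, and $\Vert x_{0,t}\Vert\leq\Vert x\Vert$. By Lemma~\ref{lem:subst}, the left-hand side is at most $C\Vert f-Q_n\Vert_{\vert u\vert,C(R+1)}$. Hence, Theorem~\ref{thm:main} applies.
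\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:int}}\label{app:int}

The first step is the usual estimate for controlled rough integrals (cf.~\cite{gubinelli}).

\begin{proof}[Proof of Lemma~\ref{lem:int}]
First, we show for every smooth invariant functional $\phi$ and $\Vert z\Vert\leq1$ that
\begin{equation}\label{eq:one}
\Big\vert\int_0^1\phi(z_{0,t})\,dz^i_t\Big\vert\leq C\Vert\phi\Vert_{m,C}.
\end{equation}
For $\vert u\vert<m$ and $r\leq s$, we set
\[
\mathcal R^u_{r,s}:=D^u\phi(z_{0,s})-\sum_{\vert u'\vert<m-\vert u\vert}D^{u'u}\phi(z_{0,r})S^{u'}(z_{r,s}).
\]
This vanishes if $z_{r,s}$ is constant. Otherwise, we apply Taylor's formula to $\tau\mapsto D^u\phi(z_{0,r}*\tau z_{r,s}/\Vert z_{r,s}\Vert)$. Together with Lemmas~\ref{lem:subst} and~\ref{lem:taylor}, it gives $\vert\mathcal R^u_{r,s}\vert\leq C\Vert\phi\Vert_{m,C}\Vert z_{r,s}\Vert^{m-\vert u\vert}$. For $\Xi_{r,t}:=\sum_{\vert u\vert<m}D^u\phi(z_{0,r})S^{ui}(z_{r,t})$, Chen's identity and \eqref{eq:norm} then yield
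\[
\vert\Xi_{r,s}+\Xi_{s,t}-\Xi_{r,t}\vert=\Big\vert\sum_{\vert u\vert<m}\mathcal R^u_{r,s}S^{ui}(z_{s,t})\Big\vert\leq C\Vert\phi\Vert_{m,C}\Vert z_{r,t}\Vert^{m+1}.
\]
A partition with $l$ interior points has two adjacent intervals whose union $[r,t]$ satisfies $\Vert z_{r,t}\Vert^p\leq2/l$. Removing the points one by one and using $\sum_ll^{-(m+1)/p}<\infty$, we see that every Riemann sum of $\Xi$ is bounded by $C\Vert\phi\Vert_{m,C}$. These sums converge to the integral, since $z$ is Lipschitz. This proves \eqref{eq:one}.

Next, for a smooth invariant kernel $K$, we consider the operation
\[
(\mathcal JK)(x_1,\ldots,x_n):=\int_0^1K\big((x_l)_{0,t},x_1,\ldots,x_n\big)\,d(x_l)^i_t,
\]
which integrates one argument along another. The result is invariant. It is also smooth, since the paths in a finite-dimensional subspace are linear on a common partition. We claim that
\begin{equation}\label{eq:op}
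\Vert\mathcal JK\Vert_{k,\rho}\leq C\rho\Vert K\Vert_{k+m,C\rho},\qquad\rho>0.
\end{equation}
By scaling, we may assume $\rho=1$. For $j\leq k$, the derivative $d^j(\mathcal JK)(x;v)$ is a linear combination of integrals as in \eqref{eq:one} along $z=(x_l,v_l)$, with integrands $\phi(g,g'):=\partial_s^{j'}K(g+sg',x+sv)\vert_{s=0}$, where $j'\leq j$. By Lemma~\ref{lem:subst}, their seminorms of order $m$ on a fixed ball are at most $C\Vert K\Vert_{k+m,C}$. This proves \eqref{eq:op}. Since $I_u$ is a composition of $n$ such operations, we obtain (i).

For (ii), we split $x$ into at most $2\rho^p$ unit pieces and divide $\Delta_n$ into at most $(2\rho^p)^n$ cells, according to the pieces containing the $n$ time variables. For a given cell, let $t\in\Delta_n$ list the initial times of these pieces. The cell is a product of simplices, one for each piece involved. We add to $K_{x,t}$ one dummy argument for each such piece. The integral over the cell is then obtained by $n$ operations $\mathcal J$, followed by evaluation at the unit pieces. By \eqref{eq:op}, it is bounded by $C\Vert K_{x,t}\Vert_{nm,R_0}$.
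\end{proof}

\section{Proof of Lemma~\ref{lem:hol}}\label{app:hol}

We use Lyons' extension theorem \cite[Theorem~3.7]{lcl} in the following form. Let $b$ be a Lipschitz path in a Banach space and let $\omega$ be a control. Suppose that for $1\leq n\leq m$ and all $r\leq t$, the $n$-th iterated integral of $b$ over $[r,t]$ has projective norm at most $\omega(r,t)^{n/p}$. Then, for every $n$, this norm is at most $(C_p\,\omega(r,t))^{n/p}/(n/p)!$.

\begin{proof}[Proof of Lemma~\ref{lem:hol}]
For (i), let $z=(x,v)$ satisfy $\Vert z\Vert\leq R$, and consider the Banach algebra $L(H)[s]/(s^{k+1})$ with the $\ell^1$-norm of the coefficients. Let $\phi_i(g,g')$ be the Taylor polynomial of $s\mapsto A_i(y\Pi(g+sg'))$, and let $\phi_{d+i}:=s\phi_i$. All seminorms of these functionals are bounded uniformly in $y$ and $A$. The Taylor polynomial $\widehat U_t$ of $s\mapsto U^A(y;(x+sv)_{0,t})$ solves
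\[
d\widehat U_t=db_t\,\widehat U_t,\qquad b_t:=\sum_{i=1}^{2d}\int_0^t\phi_i(z_{0,r})\,dz^i_r.
\]
The $n$-th iterated integral of $b$ over $[r,t]$ is the sum over $\vert u\vert=n$ of $I_u[K](z_{r,t})$, where $K(g_1,\ldots,g_{n+1}):=\bigotimes_{l\leq n}\phi_{i_l}(z_{0,r}*g_l)$. For $n\leq m$, Lemmas~\ref{lem:subst} and~\ref{lem:int}~(i) bound it by $C\Vert z_{r,t}\Vert^n$. The extension theorem therefore bounds the Picard series of $\widehat U_1$ uniformly. By \eqref{eq:cocycle}, the inverse of $U^A(y;x)$ is uniformly bounded as well, and hence so are its derivatives.

For (ii), let $A_\rho$ be the polynomial approximation of $A$ from \eqref{eq:cheb}. Choose $\varphi\in C_c^\infty(B_2)$ with $\varphi=1$ on $B_1$, and put $A':=(\varphi\circ\dil_{1/\rho})(A_\rho-A)$. For each $q>0$, the maps $\rho^qA'$ form a bounded family in $C^\infty_b$. If $\Vert x\Vert\leq1$, then (i) and the Schwarz lemma, applied to $\zeta\mapsto U^{A+\zeta\rho^qA'}(y;x)$ on the unit disc, give $\vert U^{A+A'}(y;x)-U^A(y;x)\vert\leq C\rho^{-q}$. Since $U^A$ is unitary, multiplication over unit pieces yields
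\[
\Vert U^{A+A'}-U^A\Vert_{0,\rho}\leq(1+C\rho^{-q})^{2\rho^p}-1.
\]
As $q$ is arbitrary, the left-hand side is $O(\rho^{-\infty})$. Similarly, (i) gives $\Vert U^{\zeta(A+A')}\Vert_{0,\rho}\leq e^{C\rho^p}$ for $\vert\zeta\vert\leq2$. By Cauchy's estimates, the $n$-th Picard term of $U^{A+A'}$ is thus at most $2^{-n}e^{C\rho^p}$ on the ball of radius $\rho$. Along paths in this ball we have $A+A'=A_\rho$, so that this term agrees with a signature polynomial of degree at most $Cn\rho^{m+1}$. Truncating at a sufficiently large multiple of $\rho^p$ gives degree at most $C\rho^\kappa$ and error $O(\rho^{-\infty})$.

For (iii), let first $\Vert x\Vert\leq1$. The function $\zeta\mapsto U^{\zeta A}(y;x)$ is unitary for real $\zeta$ and uniformly bounded for $\vert\zeta\vert\leq3$. By Cauchy's estimates,
\begin{equation}\label{eq:strip}
\vert U^{\zeta A}(y;x)\vert\leq1+C\vert\imag\zeta\vert,\qquad\vert\zeta\vert\leq2.
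\end{equation}
Now, let $\Vert(x,v)\Vert\leq\rho$ and split $(x,v)$ into at most $2\rho^p$ unit pieces. This writes $U^{\zeta A}(x+sv)$ as a product. For the piece over $[r,t]$, put $y:=\Pi(x_{0,r})$ and $a(s):=y^{-1}\Pi((x+sv)_{0,r})$. Then, $a(0)=\mathbf 1$, and $a$ is a polynomial with coefficients bounded by $C\rho^m$. By \eqref{eq:cocycle} and Lemma~\ref{lem:conn}, the corresponding factor equals
\[
U^{\zeta A}\big(y;c(a(s))*(x+sv)_{r,t}\big)\,U^{\zeta A}\big(y;c(a(s))\big)^{-1}
\]
for small $s$. After rescaling $s$ by $\rho^{-m}$, part (i) and Lemma~\ref{lem:subst} show that its derivatives at $0$ up to order $k$ are bounded by $C\rho^{mk}$. In the Leibniz formula for the product, there are at most $(2\rho^p)^k$ terms. In each of them at most $k$ factors are differentiated, while the others satisfy \eqref{eq:strip}. This gives (iii).
\end{proof}

\begin{thebibliography}{99}
\bibitem{abpr} E.~Abi Jaber, D.~Bastide, R.~P\'echeul, and C.~Rey. Convergence rates for truncated and discretised signature expansions. arXiv:2611.16087, 2026.
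\bibitem{bc} B.~Blackadar and J.~Cuntz. The structure of stable algebraically simple $C^*$-algebras. \emph{Amer. J. Math.}, 104:813--822, 1982.
\bibitem{bgly} H.~Boedihardjo, X.~Geng, T.~Lyons, and D.~Yang. The signature of a rough path: uniqueness. \emph{Adv. Math.}, 293:720--737, 2016.
\bibitem{chen} K.-T.~Chen. Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula. \emph{Ann. of Math.}, 65:163--178, 1957.
\bibitem{cfl} I.~Chevyrev, E.~Ferrucci, D.~Lee, T.~Lyons, H.~Oberhauser, and N.~Tapia. Orthogonal polynomials on path-space. arXiv:2602.18808, 2026.
\bibitem{cl} I.~Chevyrev and T.~Lyons. Characteristic functions of measures on geometric rough paths. \emph{Ann. Probab.}, 44:4049--4082, 2016.
\bibitem{ckm} S.~Cox, A.~Khedher, and T.~Maessen. Universal approximation by signatures for infinite-dimensional rough paths. arXiv:2603.03058, 2026.
\bibitem{cgp} C.~Cuchiero, X.~Guo, and F.~Primavera. Functional It\^o-formula and Taylor expansions for non-anticipative maps of c\`adl\`ag rough paths. arXiv:2504.06164, 2025.
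\bibitem{cst} C.~Cuchiero, P.~Schmocker, and J.~Teichmann. Global universal approximation of functional input maps on weighted spaces. arXiv:2306.03303, 2023.
\bibitem{dt} B.~Dupire and V.~Tissot-Daguette. Functional expansions. arXiv:2212.13628, 2022.
\bibitem{ff} H.~Federer and W.~H.~Fleming. Normal and integral currents. \emph{Ann. of Math.}, 72:458--520, 1960.
\bibitem{fliess} M.~Fliess. Fonctionnelles causales non lin\'eaires et ind\'etermin\'ees non commutatives. \emph{Bull. Soc. Math. France}, 109:3--40, 1981.
\bibitem{fv} P.~K.~Friz and N.~B.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.
\bibitem{gubinelli} M.~Gubinelli. Controlling rough paths. \emph{J. Funct. Anal.}, 216:86--140, 2004.
\bibitem{hl} B.~Hambly and T.~Lyons. Uniqueness for the signature of a path of bounded variation and the reduced path group. \emph{Ann. of Math.}, 171:109--167, 2010.
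\bibitem{horvath} B.~Horvath, W.~Su, W.~Su, B.~Wang, and R.~Zhang. How fast do signatures learn? Statistical theory and applications for path regression. arXiv:2607.17865, 2026.
\bibitem{kato} T.~Kato. On the adiabatic theorem of quantum mechanics. \emph{J. Phys. Soc. Japan}, 5:435--439, 1950.
\bibitem{koosis} P.~Koosis. \emph{The Logarithmic Integral I}. Cambridge University Press, 1988.
\bibitem{lln} D.~Levin, T.~Lyons, and H.~Ni. Learning from the past, predicting the statistics for the future, learning an evolving system. arXiv:1309.0260, 2013.
\bibitem{lcl} T.~Lyons, M.~Caruana, and T.~L\'evy. \emph{Differential Equations Driven by Rough Paths}. Lecture Notes in Math. 1908, Springer, 2007.
\bibitem{nachbin} L.~Nachbin. Sur les alg\`ebres denses de fonctions diff\'erentiables sur une vari\'et\'e. \emph{C. R. Acad. Sci. Paris}, 228:1549--1551, 1949.
\bibitem{ns} A.~S.~Nemirovskii and S.~M.~Semenov. On polynomial approximation of functions on Hilbert space. \emph{Math. USSR-Sb.}, 21:255--277, 1973.
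\bibitem{qt} Z.~Qian and J.~Tudor. Differential structure and flow equations on rough path space. \emph{Bull. Sci. Math.}, 135:695--732, 2011.
\bibitem{st} P.~Schmocker and J.~Teichmann. Weighted universal approximation of differentiable maps on infinite-dimensional manifolds. arXiv:2606.09820, 2026.
\bibitem{schwarz} G.~W.~Schwarz. Smooth functions invariant under the action of a compact Lie group. \emph{Topology}, 14:63--68, 1975.
\end{thebibliography}

\end{document}
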